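\documentclass[a4paper]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\gG}{\mathfrak{g}}
\newcommand{\kK}{\mathfrak{k}}
\newcommand{\lL}{\mathfrak{l}}
\newcommand{\mM}{\mathfrak{m}}
\newcommand{\nN}{\mathfrak{n}}
\newcommand{\pP}{\mathfrak{p}}
\newcommand{\tT}{\mathfrak{t}}
\newcommand{\zZ}{\mathfrak{z}}
\newcommand{\lra}{\longrightarrow}

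\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}

\title{The stack of all Higgs bundles over an elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected complex reductive group. We study the stack of $G$-Higgs bundles over an elliptic curve with no stability condition, that is, the cotangent stack of the stack of $G$-bundles. We show that it is generically reduced and has one irreducible component for each Harder--Narasimhan type. For every semisimple $G$ and every topological type we determine the polynomial functions on the reduced stack. They form a polynomial ring in $2\rk G$ variables, of which only half come from the Hitchin base, and their level sets are the connected components of the Hitchin fibres. We prove that the whole stack is reduced when the simple factors of $G$ have rank one, and that for arbitrary $G$ it is reduced over the complement of a subset of codimension two in the Hitchin base. For simple $G$ we decide when it is Cohen--Macaulay. Reducedness at all points for all groups is left open.
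\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Vector bundles over an elliptic curve $X$ were classified by Atiyah \cite{atiyah}. For a complex reductive group $G$, the work of Laszlo \cite{laszlo} and of Friedman and Morgan \cite{friedman-morgan} presents the moduli space of semistable $G$-bundles as a finite quotient $Z/\Gamma$ of an abelian variety. Franco, Garc\'ia-Prada and Newstead \cite{fgn1,fgn2} showed that $T^*Z/\Gamma$ is the normalization of the moduli space of semistable $G$-Higgs bundles, and they related the singularities of that space to those of the commuting scheme
\[
C(\gG)=\{(x,y)\in\gG\times\gG \mid [x,y]=0\}.
\]
These singularities are now much better understood. Ginzburg \cite{ginzburg} proved that the normalization of the commuting variety is Cohen--Macaulay, and Li, Nadler and Yun \cite{lny} proved that the ring of invariant functions on the commuting scheme is reduced. Recently Sempliner and Yang \cite{sempliner-yang} proved that $C(\gG)$ itself is normal and Cohen--Macaulay.

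All this concerns semistable objects. Semistability is not preserved by Hecke modifications, and the space which appears in the geometric Langlands correspondence is the stack
\[
\Hh(G)=T^*\Bun(G)
\]
of all $G$-Higgs bundles. Write $\Hh(G)_d$ for its part of topological type $d\in\pi_1(G)$. Over a curve of genus at least $2$ and for semisimple $G$, its basic properties are classical. By Beilinson and Drinfeld \cite{bd}, $\Hh(G)_d$ is a reduced and irreducible local complete intersection, flat over the Hitchin base. By Hitchin's theorem, every function on it is pulled back from that base (see \cite{hitchin,bd}, and \cite{frenkel-teleman} for the higher cohomology).

\

This paper asks what becomes of these statements in genus $1$. The Hitchin base is then $\tT/W$, where $\tT$ is a Cartan subalgebra, of dimension $r$, and $W$ is the Weyl group.

Irreducibility fails as badly as it can. Each Harder--Narasimhan type contributes an irreducible component, birational to a stack of semistable Higgs bundles for a Levi subgroup. Thus $\Hh(G)$ is glued from infinitely many spaces of the kind described in \cite{fgn1,fgn2}, in general of different dimensions.

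Hitchin's theorem fails too, and we find its replacement for every semisimple group. Let $P_1,\dots,P_r$ be basic invariant polynomials on $\gG$. Besides the Hitchin Hamiltonians $h_i(E,\varphi)=P_i(\varphi)$, the triviality of the canonical bundle allows us to form
\[
c_i(E,\varphi)=\int_X\langle\nabla P_i(\varphi),\at(E)\rangle,
\]
where $\at(E)$ is the Atiyah class. These functions vanish on the semistable locus. We prove that the ring $A(G)_d$ of polynomial functions on the reduced stack underlying $\Hh(G)_d$ is the polynomial ring
\begin{equation}\label{eq intro}
A(G)_d=\CC[h_1,\dots,h_r,c_1,\dots,c_r].
\end{equation}
In other words, the role of the Hitchin base is taken over by its tangent bundle. This is a Chevalley restriction theorem for the whole stack.

The proof restricts a function to the Higgs bundles whose structure group is a maximal torus, and compares different degrees by Hecke modifications of a constant regular Higgs field. Hecke modifications of the Hitchin section were used by Hausel and Hitchin \cite{hausel-hitchin} in higher genus. The congruences that we obtain are of the kind found by Goresky, Kottwitz and MacPherson \cite{gkm}. Accordingly, the ring (\ref{eq intro}) is also the equivariant cohomology ring of a component of the affine Grassmannian (see \cite{bezrukavnikov-finkelberg}).

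The most delicate question is whether $\Hh(G)$ is reduced. Near the trivial Higgs bundle this is the reducedness of $C(\gG)$. Near an unstable bundle the automorphism group is not reductive, several components meet, and the commuting scheme is no longer a local model. We prove that $\Hh(G)$ is reduced everywhere if the simple factors of $G$ have rank one, for instance for $\GL(2,\CC)$, $\SL(2,\CC)$, $\PGL(2,\CC)$ and $\SO(4,\CC)$. Moreover $\Hh(\SL(2,\CC))$ is Cohen--Macaulay and flat over the Hitchin base, although it has infinitely many components. Here we combine Mumford's construction for theta characteristics \cite{mumford} with results of Huneke and Ulrich \cite{huneke-ulrich} and Kustin \cite{kustin1,kustin2} on alternating matrices.

For groups of higher rank our answer to this question is incomplete. We prove reducedness over the complement of a subset of codimension two in $\tT/W$, and at every Higgs bundle whose Higgs field is regular at some point of $X$. We have not been able to prove it at all points, even for $\SL(3,\CC)$.

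\

The sections are arranged in the following way.

Section \ref{sc review} fixes notation and collects standard facts on invariant polynomials and on principal bundles over $X$.

In Section \ref{sc local} we study $\Hh(G)$ locally. We reduce to nilpotent Higgs fields, record the consequence of \cite{sempliner-yang} for the semistable locus [Proposition \ref{pr semistable}], and write local equations in terms of an alternating matrix [Proposition \ref{pr alternating}].

Section \ref{sc description} contains the description of the irreducible components [Theorem \ref{tm components}], the results on reducedness [Theorems \ref{tm rank one} and \ref{tm reduced}] and the list of the Cohen--Macaulay cases [Corollary \ref{co CM}].

In Section \ref{sc hitchin} we prove (\ref{eq intro}) [Theorem \ref{tm functions}] and show that the functions $c_i$ separate the connected components of every Hitchin fibre, generic or not [Corollary \ref{co fibres}]. This section does not use \cite{sempliner-yang}.

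The Appendix contains the commutative algebra needed in rank one.

All schemes and stacks are defined over $\CC$ and are classical, not derived. Dimensions are those of algebraic stacks, so that $\Bun(G)$ has dimension $0$.

\section{Review on groups and principal bundles over elliptic curves}
\label{sc review}

\subsection{Invariant polynomials}

Let $G$ be a connected reductive group of rank $r$, with a Borel subgroup $B$, a maximal torus $T\subset B$ and Weyl group $W$. Let $\Lambda\subset\tT$ be the cocharacter lattice and $\Lambda_G\subset\Lambda$ the coroot lattice. Then $\pi_1(G)=\Lambda/\Lambda_G$, and we regard $d\in\pi_1(G)$ as a coset in $\Lambda$. Such a coset is $W$-stable. If $L\supset T$ is a Levi subgroup, then $\Lambda_L$ is the intersection of $\Lambda_G$ with the linear span of the coroots of $L$.

Fix a non-degenerate invariant symmetric form $\langle\ ,\ \rangle$ on $\gG$ and homogeneous generators $P_1,\dots,P_r$ of $\CC[\gG]^G=\CC[\tT]^W$. Their gradients are equivariant maps $\nabla P_i:\gG\to\gG$. For $a\in\tT$ define
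\[
J(a):\tT\lra\CC^r,\qquad J(a)\lambda=\big(\langle\nabla P_i(a),\lambda\rangle\big)_{i=1,\dots,r}.
\]
We need the following results of Kostant \cite{kostant} and Steinberg \cite{steinberg}.
\begin{itemize}
\item The vectors $\nabla P_1(x),\dots,\nabla P_r(x)$ are linearly independent if and only if $x\in\gG$ is regular.
\item The determinant of $J(a)$ is a non-zero constant times $\prod_{\beta>0}\beta(a)$. The kernel of $J(a)$ is spanned by the coroots of the Levi subgroup $Z_G(a)$.
\end{itemize}

\subsection{Semistable bundles}

Let $(X,x_0)$ be an elliptic curve and fix a non-zero differential $dz$. The stack $\Bun(G)$ of $G$-bundles over $X$ is smooth of dimension $0$, and its connected components are the $\Bun(G)_d$, $d\in\pi_1(G)$. The following facts are standard (see \cite{atiyah,friedman-morgan,fgn2}).
\begin{itemize}
\item The semistable bundles form a non-empty open substack of $\Bun(G)_d$. Every semistable bundle has a polystable bundle in its closure.
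\item If $F$ is polystable, then $\ad F$ is a direct sum of line bundles of degree $0$, and $\kK=H^0(X,\ad F)$ is the Lie algebra of a reductive group. The sum of the trivial summands is $\kK\otimes\Oo_X$. Evaluation at a point embeds $\kK$ in $\gG$, and $\rk\kK\le r$.
\item A semistable $\PGL(2,\CC)$-bundle $F$ of odd degree is stable, and $H^0(X,\ad F)=0$.
\end{itemize}

\subsection{Harder--Narasimhan strata}

A \emph{Harder--Narasimhan type} is a pair $\nu=(P,e)$. Here $P=LN\supset B$ is a parabolic subgroup with Levi factor $L\supset T$ and unipotent radical $N$, and $e\in\pi_1(L)$ is an element whose slope is positive on all roots of $\nN$. The \emph{slope} of $e$ is the projection to the centre $\zZ(\lL)$ of any representative. We allow $P=G$.

Every $G$-bundle $E$ has, for a unique type $\nu$, a reduction $E_P$ to $P$ whose associated $L$-bundle is semistable of degree $e$, and this reduction is unique. The bundles of type $\nu$ form a locally closed substack, and each quasi-compact open substack meets finitely many of these strata (see \cite{atiyah-bott,schieder}).

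The vector bundle $E_P(\nN)$ is an iterated extension of semistable bundles of positive slope, and $E_P(\gG/\pP)$ is its dual. As $X$ has genus $1$, it follows that
\begin{equation}\label{eq vanishing}
H^1(X,E_P(\nN))=0,\qquad H^0(X,E_P(\gG/\pP))=0.
\end{equation}

\section{Higgs bundles over elliptic curves}
\label{sc local}

A \emph{$G$-Higgs bundle} is a pair $(E,\varphi)$, where $E$ is a $G$-bundle and $\varphi\in H^0(X,\ad E)$. A family parametrized by a scheme $S$ is a morphism $X\times S\to[\gG/G]$. These families form an algebraic stack $\Hh(G)$, locally of finite type. The same definition applies to a parabolic subgroup. The functions $h_i=P_i(\varphi)$ are constant along $X$, and define the \emph{Hitchin map}
\[
h=(h_1,\dots,h_r):\Hh(G)\lra\tT/W=\CC^r.
\]
Scaling the Higgs field joins every point to the zero section, so each $\Hh(G)_d$ is connected.

\subsection{Reduction to nilpotent Higgs fields}

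For a Levi subgroup $L$, let $\lL^\circ\subset\lL$ be the open set of elements which act invertibly on $\gG/\lL$. Let $\Hh(L)^\circ\subset\Hh(L)$ be the open substack where the Higgs field takes values in $\lL^\circ$.

\begin{lemma}\label{lm etale}
Extension of structure group $\Hh(L)^\circ\to\Hh(G)$ is \'etale.
\end{lemma}

\begin{proof}
The map $G\times^L\lL^\circ\to\gG$ has invertible differential, so $[\lL^\circ/L]\to[\gG/G]$ is representable and \'etale. Given $X\times S\to[\gG/G]$ and a nilpotent thickening $S_0\subset S$, a lift to $[\lL^\circ/L]$ over $X\times S_0$ therefore extends uniquely over $X\times S$.
\end{proof}

\begin{lemma}\label{lm jordan}
Let $a\in\tT$ and $L=Z_G(a)$. Every $G$-Higgs bundle lying over the class of $a$ in $\tT/W$ is induced by an $L$-Higgs bundle $(E_L,a+\psi)\in\Hh(L)^\circ$ with $\psi$ nilpotent. The pair $(E_L,\psi)$ is unique up to isomorphism.
\end{lemma}

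\begin{proof}
In a faithful representation, the characteristic polynomial of $\varphi$ is constant along $X$. Hence the semisimple part $\varphi_s$ is a polynomial in $\varphi$ with constant coefficients, and so it is a regular section of $\ad E$. It takes values in the orbit $G\cdot a\cong G/L$, and thus defines a reduction $E_L$ in which $\varphi_s=a$. The nilpotent part $\psi$ commutes with $a$, so it is a section of $\ad E_L$. Clearly $a+\psi$ acts invertibly on $\gG/\lL$. Uniqueness follows from that of the Jordan decomposition.
\end{proof}

\begin{lemma}\label{lm centre}
Let $G_1,\dots,G_s$ be the simple factors of the adjoint group $L_{\ad}$. Then $\Hh(L)\to\Hh(L_{\ad})=\prod_j\Hh(G_j)$ is smooth.
\end{lemma}

\begin{proof}
The splitting $\lL=\zZ(\lL)\oplus\lL_{\ad}$ gives
\[
\Hh(L)=\zZ(\lL)\times\big(\Bun(L)\times_{\Bun(L_{\ad})}\Hh(L_{\ad})\big).
\]
The morphism of smooth stacks $\Bun(L)\to\Bun(L_{\ad})$ is smooth, because it is surjective on the deformation spaces $H^1(X,\ad E_L)$.
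\end{proof}

\subsection{The semistable locus}

Denote by $\Hh^{ss}(G)_d$ the open substack where $E$ is semistable. By \cite{fgn1,fgn2} this is also the locus of semistable Higgs bundles.

\begin{theorem}[{\cite{sempliner-yang}; \cite{richardson} for the dimension}]\label{tm SY}
Let $\kK$ be a complex reductive Lie algebra. The scheme $C(\kK)$ is normal and Cohen--Macaulay, of dimension $\dim\kK+\rk\kK$.
\end{theorem}

The next statement follows from this by a standard deformation argument.

\begin{proposition}\label{pr semistable}
The stack $\Hh^{ss}(G)_d$ is irreducible, normal and Cohen--Macaulay. Its dimension is $\rk H^0(X,\ad F)$, for any polystable bundle $F$ of degree $d$.
\end{proposition}

\begin{proof}
Put $\kK=H^0(X,\ad F)$. The deformations of $(F,0)$ are governed by the differential graded Lie algebra of $C^\infty$ forms with values in $\ad F$, with differential $\bar\partial$ (see \cite[Section 10]{simpson}). A non-trivial line bundle of degree $0$ has no cohomology. Hence the inclusion of the subalgebra $\kK\otimes\bigwedge(dz,d\bar z)$, which has zero differential, is a quasi-isomorphism.

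The Maurer--Cartan equation for $x\,d\bar z+y\,dz$ is $[x,y]=0$. By \cite{goldman-millson}, the completion of $C(\kK)$ at the origin is therefore a miniversal deformation space of $(F,0)$. By Theorem \ref{tm SY}, $\Hh(G)$ is normal and Cohen--Macaulay of dimension $\rk\kK$ at this point.

The locus in $\Hh^{ss}(G)_d$ where one of these two properties fails is closed and stable under scaling. If it contained $(E,\varphi)$, it would contain $(E,0)$, and then $(F,0)$ for some polystable $F$. So it is empty. Finally, $\Hh^{ss}(G)_d$ is connected, again by scaling, and a connected normal stack is irreducible.
\end{proof}

\subsection{Local equations}
\label{sc equations}

Let $U\to\Bun(G)$ be smooth, with $U$ a connected affine variety, and let $\Ee$ be the corresponding bundle over $X\times U$. Put $\Hh_U=\Hh(G)\times_{\Bun(G)}U$.

Choose $m>0$ such that $H^1(X,\ad\Ee_u(mx_0))=0$ for all $u\in U$. By Serre duality, $H^0(X,\ad\Ee_u(-mx_0))=0$ as well. The spaces $H^0(X,\ad\Ee_u(mx_0))$ form a vector bundle $\Vv$ of rank $m\dim G$, compatibly with base change. The scheme $\Hh_U$ is the closed subscheme of the total space of $\Vv$ defined by the vanishing of the polar part at $x_0$.

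\begin{proposition}\label{pr alternating}
After replacing $U$ by an \'etale neighbourhood of a given point $u$, there is an alternating $n\times n$ matrix $M$ of functions on $U$, with $n\ge3$, such that
\[
\Hh_U\cong\{(u',y)\in U\times\CC^n\mid M(u')y=0\}
\]
as schemes over $U$, linearly on the fibres. In particular $n\equiv h^0(X,\ad\Ee_{u'})\pmod 2$ for all $u'$.
\end{proposition}

\begin{proof}
We follow \cite{mumford}. Let $\Ww$ be the vector bundle over $U$ with fibres
\[
H^0\big(X,\ad\Ee_u(mx_0)/\ad\Ee_u(-mx_0)\big).
\]
It has rank $2m\dim G$ and carries the non-degenerate symmetric form $\Res_{x_0}\langle\ ,\ \rangle dz$. By the choice of $m$, the bundle $\Ww_1=\Vv$ is a subbundle of $\Ww$, and it is isotropic by the residue theorem. The sections without a pole form another isotropic subbundle $\Ww_2$. Both have half the rank of $\Ww$, and $\Hh_U$ is the scheme-theoretic intersection of their total spaces.

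We may add a hyperbolic plane to $\Ww$, adding one of its isotropic lines to $\Ww_1$ and the other to $\Ww_2$. This does not change the intersection. So we may suppose that the common rank $n$ of $\Ww_1$ and $\Ww_2$ is at least $3$, and has the same parity as the dimension of their intersection at $u$.

The two fibres at $u$ then belong to the same family of maximal isotropic subspaces. Their isotropic complements form two dense open subsets of one component of the orthogonal Grassmannian, so they have a common isotropic complement. \'Etale locally, this extends to an isotropic subbundle $\Ww_3$ complementary to both. Now $\Ww_1$ is the graph of a map $M:\Ww_2\to\Ww_3\cong\Ww_2^*$, which is alternating because $\Ww_1$ is isotropic. Its intersection with $\Ww_2$ is given by $My=0$.
\end{proof}

\section{Description of the stack}
\label{sc description}

\subsection{Irreducible components}

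For a type $\nu=(P,e)$ with Levi factor $L$, let $\Hh(G)_\nu$ be the locus where the underlying bundle has type $\nu$, and set
\[
k_\nu=\dim\Hh^{ss}(L)_e.
\]
By Proposition \ref{pr semistable}, $k_\nu\le r$. For $\GL(n,\CC)$, if the Harder--Narasimhan quotients have ranks $n_j$ and degrees $d_j$, then Atiyah's classification gives $k_\nu=\sum_j\gcd(n_j,d_j)$.

\begin{theorem}\label{tm components}
Let $G$ be a connected reductive group.
\begin{enumerate}[(i)]
\item The irreducible components of $\Hh(G)$ are the closures of the loci $\Hh(G)_\nu$, and these closures are distinct.
\item The component of type $\nu$ contains $\Hh^{ss}(L)_e\cap\Hh(L)^\circ$ as a dense substack which is open in $\Hh(G)$.
\item This component has dimension $k_\nu\le r$, and $\Hh(G)$ is generically reduced.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Hh^{ss}(P)_e$ be the preimage of $\Hh^{ss}(L)_e$ in $\Hh(P)$. By the second equality in (\ref{eq vanishing}), every Higgs field on a bundle of type $\nu$ is a section of $E_P(\pP)$. Since $E_P$ is unique, extension of structure group is an equivalence between the groupoids of $\CC$-points of $\Hh^{ss}(P)_e$ and $\Hh(G)_\nu$.

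By the first equality in (\ref{eq vanishing}), the morphism
\[
\Hh^{ss}(P)_e\lra\Hh^{ss}(L)_e\times_{\Bun(L)}\Bun(P)
\]
is a torsor under the vector bundle with fibres $H^0(X,E_P(\nN))$. The morphism $\Bun(P)\to\Bun(L)$ is smooth and surjective with connected fibres. Hence the same holds for $\Hh^{ss}(P)_e\to\Hh^{ss}(L)_e$. By Proposition \ref{pr semistable}, $\Hh(G)_\nu$ is irreducible.

The open substack $\Hh^{ss}(L)_e\cap\Hh(L)^\circ$ is not empty, as we can take a general element of $\zZ(\lL)$ for the Higgs field. Elements of $\lL^\circ$ act invertibly on $\nN$, so conjugation is an isomorphism $N\times\lL^\circ\to\lL^\circ+\nN$. This gives
\[
[\lL^\circ/L]\cong[(\lL^\circ+\nN)/P],
\]
and identifies $\Hh^{ss}(L)_e\cap\Hh(L)^\circ$ with an open substack of $\Hh^{ss}(P)_e$. Its map to $\Hh(G)$ is therefore fully faithful on $\CC$-points. By Lemma \ref{lm etale} the map is also \'etale, so it is an open immersion. This proves (ii).

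The loci $\Hh(G)_\nu$ form a locally finite partition into irreducible subsets, and each contains a non-empty open subset of $\Hh(G)$. This proves (i). Part (iii) follows from (ii) and Proposition \ref{pr semistable}.
\end{proof}

\subsection{Generically regular Higgs fields}

\begin{proposition}\label{pr regular}
Suppose that $\varphi$ is regular at some point of $X$. Then $\Hh(G)$ is a reduced local complete intersection of dimension $r$ near $(E,\varphi)$.
\end{proposition}

\begin{proof}
Use the notation of Section \ref{sc equations}. After an \'etale localization, trivialize $\Ee$ on the formal neighbourhood of $\{x_0\}\times U$, and take a formal coordinate $t$ with $dt=dz$. Write the tautological section of $\Vv$ as $\phi=\phi_-+\phi_+$, where $\phi_-$ is its polar part. The ideal $I$ of $\Hh_U$ is generated by the $m\dim G$ coefficients of $\phi_-$.

The function $P_i(\phi)$ has no pole outside $x_0$, so $\Res P_i(\phi)dt=0$. Also $\Res P_i(\phi_+)dt=0$. Expanding in powers of $\phi_-$ we obtain
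\begin{equation}\label{eq relations}
\Res\langle\nabla P_i(\phi_+),\phi_-\rangle dt\in I^2,\qquad i=1,\dots,r.
\end{equation}

Let $\mM$ be the maximal ideal of a point representing $(E,\varphi)$. By Kostant's criterion, the sections $\nabla P_i(\varphi)$ of $\ad E$ are linearly independent. They remain independent modulo $t^m$, because $H^0(X,\ad E(-mx_0))=0$. Thus (\ref{eq relations}) gives $r$ independent linear relations among our generators of $I/\mM I$. By Nakayama's lemma, $I$ is locally generated by $m\dim G-r$ elements.

The total space of $\Vv$ is smooth of dimension $\dim U+m\dim G$, while $\dim\Hh_U\le\dim U+r$ by Theorem \ref{tm components}. So $\Hh_U$ is locally a complete intersection of dimension $\dim U+r$. It is generically reduced by the same theorem, and hence reduced.
\end{proof}

\subsection{Groups of rank one}

For $G=\PGL(2,\CC)$ the unstable types correspond to the integers $\ell\ge1$, where $\ell$ is the difference of the degrees of the two Harder--Narasimhan quotients. The topological type is $\ell$ modulo $2$, and the corresponding component has dimension $1$. The semistable component has dimension $1$ for $d=0$. For $d=1$ it is the zero section.

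\begin{theorem}\label{tm rank one}
Let $G=\PGL(2,\CC)$.
\begin{enumerate}[(i)]
\item $\Hh(G)$ is reduced.
\item $\Hh(G)_0$ is Cohen--Macaulay and flat over $\tT/W$.
\item $\Hh(G)_1$ is the union of the zero section and a reduced Gorenstein stack of pure dimension $1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\Hh_U$ as in Proposition \ref{pr alternating}. That proposition shows that the parity of $h^0(X,\ad E)$ is locally constant. It is odd at the trivial bundle and even at a stable bundle of odd degree. So $n$ is odd for $d=0$ and even for $d=1$.

By Theorem \ref{tm components}, $\Hh_U$ is generically reduced and has dimension at most $\dim U+1$. Proposition \ref{pr appendix} now gives (i) and the Cohen--Macaulay property in (ii).

When $d=1$, the Pfaffian of $M$ vanishes at every point of $\Hh_U$ with $y\ne0$. Hence the subscheme $\Pf M=0$ contains all components other than the zero section. By Proposition \ref{pr appendix} it is reduced, Gorenstein and of pure dimension $\dim U+1$. It is therefore the union of those components, which proves (iii).

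Finally, when $d=0$ each component contains a bundle induced from $T$, with an arbitrary Higgs field in $\tT$. So each component dominates the line $\tT/W$. Since $\Hh(G)_0$ is reduced, it is flat over that line.
\end{proof}

\subsection{Arbitrary groups}

Let $(E,\varphi)$ be a $G$-Higgs bundle, and take $a$, $L$ and $(E_L,\psi)$ as in Lemma \ref{lm jordan}. Let $G_1,\dots,G_s$ be the simple factors of $L_{\ad}$, and let $(E_j,\psi_j)$ be the induced nilpotent $G_j$-Higgs bundles.

\begin{theorem}\label{tm reduced}
The stack $\Hh(G)$ is reduced at $(E,\varphi)$ provided that, for each $j$, at least one of the following holds:
\begin{enumerate}[(a)]
\item $G_j=\PGL(2,\CC)$;
\item $E_j$ is semistable;
\item $\psi_j$ is regular at some point of $X$.
\end{enumerate}
In particular, $\Hh(G)$ is reduced if all the simple factors of $G$ have rank one. For every $G$, it is reduced over the complement of a closed subset of codimension at least two in $\tT/W$.
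\end{theorem}

\begin{proof}
The stack $\Hh(G_j)$ is reduced at $(E_j,\psi_j)$ by Theorem \ref{tm rank one} in case (a), by Proposition \ref{pr semistable} in case (b), and by Proposition \ref{pr regular} in case (c). A product of reduced stacks over $\CC$ is reduced. By Lemma \ref{lm centre}, $\Hh(L)$ is reduced at $(E_L,a+\psi)$, and we conclude by Lemma \ref{lm etale}.

Condition (a) holds for all $j$ if the simple factors of $G$ have rank one. It also holds for all $j$ if $a$ lies on at most one root hyperplane.
\end{proof}

\begin{corollary}\label{co CM}
Let $G$ have simple Lie algebra and let $d\in\pi_1(G)$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\Hh(G)_d$ is Cohen--Macaulay;
\item the Hitchin map $\Hh(G)_d\to\tT/W$ is flat;
\item $G$ has rank one and $d=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{tm rank one} and Lemma \ref{lm centre}, (iii) implies (i) and (ii).

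Suppose that (iii) fails. Then there are a simple root $\alpha$ and an element $\lambda\in d$ with $\alpha(\lambda)$ odd. In rank one this is clear. In higher rank, choose simple roots $\alpha,\beta$ with $\alpha(\beta^\vee)=-1$, and add $\beta^\vee$ to $\lambda$ if necessary.

Let $P$ be the standard parabolic whose Levi factor $L$ has roots $\pm\alpha$. Add to $\lambda$ a large element of $\Lambda_G$ which is killed by $\alpha$ and positive on the other simple roots. The class $e\in\pi_1(L)$ of the result defines a type $\nu=(P,e)$ of degree $d$. A semistable $L$-bundle of degree $e$ induces a semistable $\PGL(2,\CC)$-bundle of odd degree, so all its Higgs fields lie in $\zZ(\lL)$.

It follows that the component of type $\nu$ has dimension $r-1$ and does not dominate $\tT/W$. So (ii) fails. On the other hand, a regular dominant element of $d$ gives a component of dimension $r$. A connected Cohen--Macaulay stack locally of finite type is equidimensional, so (i) fails too.
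\end{proof}

\begin{remark}
By the proof of Theorem \ref{tm reduced}, the reducedness of $\Hh(G)$ for all $G$ comes down to one case: $G$ is simple of rank at least two, $E$ is unstable, and $\varphi$ is nilpotent and nowhere regular. We do not know whether embedded components can occur there. Corollary \ref{co CM} shows that they cannot be excluded by proving that the stack is Cohen--Macaulay, as is done for the commuting scheme.
\end{remark}

\section{The Hitchin map}
\label{sc hitchin}

In this section $G$ is semisimple and $d\in\pi_1(G)$ is fixed.

\subsection{A second set of Hamiltonians}

A regular function $f$ on the reduced stack underlying $\Hh(G)_d$ is \emph{homogeneous of degree $p$} if $f(E,s\varphi)=s^pf(E,\varphi)$ for all $s\in\CC^*$. We call finite sums of homogeneous functions \emph{polynomial}, and denote their ring by $A(G)_d$. The finiteness is a real condition, because $\Bun(G)_d$ is not quasi-compact.

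For a family $(E,\varphi)$ over $X\times S$, the relative Atiyah class $\at(E)$ lies in $H^1(X\times S,\ad E\otimes K_X)$, and $\nabla P_i(\varphi)$ is a section of $\ad E$. Hence
\[
c_i(E,\varphi)=\int_X\langle\nabla P_i(\varphi),\at(E)\rangle
\]
is a regular function on $S$. Here $\int_X$ is the trace map, normalized so that the Atiyah class of a line bundle has integral equal to its degree. In this way we get a homogeneous function $c_i$ on $\Hh(G)$, of degree $\deg P_i-1$.

Put $c=(c_1,\dots,c_r)$. If $(E,\varphi)$ is induced by a $T$-bundle of degree $\lambda\in\Lambda$ with Higgs field $a\in\tT$, then
\begin{equation}\label{eq values}
h_i(E,\varphi)=P_i(a),\qquad c(E,\varphi)=J(a)\lambda.
\end{equation}

\subsection{Restriction to a maximal torus}

Let $f\in A(G)_d$ and $\lambda\in d$. Pull $f$ back to $\Hh(T)_\lambda=\Bun(T)_\lambda\times\tT$. Since $\Bun(T)_\lambda$ is a gerbe over an abelian variety, the result is a polynomial $f_\lambda\in\CC[\tT]$. These polynomials satisfy
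\begin{equation}\label{eq W}
f_{w\lambda}(wa)=f_\lambda(a),\qquad w\in W.
\end{equation}

\begin{lemma}\label{lm restriction}
Let $(E,\varphi)\in\Hh(G)_d$, and take $a$, $L$ and $(E_L,\psi)$ as in Lemma \ref{lm jordan}. There is an element $\lambda\in\Lambda$ representing the degree of $E_L$ such that $f(E,\varphi)=f_\lambda(a)$ for all $f\in A(G)_d$. In particular, $f$ is determined by the polynomials $f_\lambda$.
\end{lemma}

\begin{proof}
The bundle $E_L$ is trivial at the generic point of $X$. By the Jacobson--Morozov theorem, $\psi$ lies in the nilradical of a parabolic subalgebra defined over the function field, and hence in the nilradical of a Borel subalgebra defined over that field. Since the flag variety is projective, we obtain a reduction of $E_L$ to $B\cap L$ over the whole of $X$, in which $\psi$ takes values in the nilradical. Let $F$ be the associated $T$-bundle and $\lambda$ its degree.

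Conjugation by a regular dominant cocharacter extends to a family of endomorphisms of $B\cap L$, parametrized by $\CC$, whose member at $0$ is the projection onto $T$. Applying it gives a family of Higgs bundles which is isomorphic to $(E,\varphi)$ away from $0$ and is induced by $(F,a)$ at $0$. The function $f$ is constant on this family.
\end{proof}

The next lemma expresses the way in which the components of $\Hh(G)_d$ are glued.

\begin{lemma}\label{lm congruences}
Let $f\in A(G)_d$. For every root $\alpha$, every $\lambda\in d$ and every $m\ge0$, the polynomial
\begin{equation}\label{eq difference}
\sum_{j=0}^m(-1)^{m-j}\binom mj f_{\lambda-j\alpha^\vee}
\end{equation}
is divisible by $\alpha^m$ in $\CC[\tT]$.
\end{lemma}

\begin{proof}
We first reduce to adjoint groups. Let $\bar d$ be the image of $d$ in $\pi_1(G_{\ad})$. The morphism $\Hh(G)_d\to\Hh(G_{\ad})_{\bar d}$ is smooth and surjective. The pair $(a,\lambda)$ of Lemma \ref{lm restriction} can be chosen using only the induced $G_{\ad}$-Higgs bundle. Indeed, the reductions used there do not involve the centre, and $\Lambda$ embeds in the cocharacter lattice of $G_{\ad}$. So $f$ is constant on the fibres of this morphism.

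By smoothness, the fibre square of the induced morphism of reduced stacks is reduced. The two pull-backs of $f$ to it therefore agree, and $f$ descends. The cosets $d$ and $\bar d$ are the same subset of $\tT$, and the polynomials $f_\lambda$ do not change. So we may assume that $G$ is adjoint. By (\ref{eq W}) we may also assume that $\alpha$ is simple. There is then $\omega\in\Lambda$ with $\alpha(\omega)=1$.

Let $L$ be the Levi subgroup with roots $\pm\alpha$. The coweight $\omega$ is minuscule for $L$. The Hecke modifications of type $\omega$ of an $L$-bundle at a point $x\in X$ are parametrized by the projective line of Borel subalgebras in the fibre of the adjoint bundle at $x$. A Higgs field stays regular on the modified bundle exactly when its value at $x$ lies in the corresponding subalgebra, and this holds in families. To see this, note that for a local coordinate $t$ at $x$, conjugation by $t^{-\omega}$ multiplies the root spaces $\gG_{\pm\alpha}$ by $t^{\mp1}$ and fixes $\tT$.

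Take $\lambda_0\in\Lambda$ with $\alpha(\lambda_0)=0$, and let $E_0$ be the $L$-bundle obtained from $\Oo(x_0)$ by the central cocharacter $\lambda_0$. Then $\ad E_0=\lL\otimes\Oo_X$. Fix $0\ne e_\alpha\in\gG_\alpha$, and consider the constant Higgs fields $a+e_\alpha$ for $a\in\tT$. In $\mathfrak{pgl}(2,\CC)$ they become
\[
\begin{pmatrix}\alpha(a)&1\\0&0\end{pmatrix}.
\]
The line spanned by $(0,1)$ is never invariant, and the line spanned by $(1,-z)$ is invariant exactly when $z(z-\alpha(a))=0$. So the Borel subalgebras containing $a+e_\alpha$ form the scheme
\[
\Spec\CC[\tT][z]/(z(z-\alpha)),
\]
which has two branches, each isomorphic to $\tT$.

If $\alpha(a)\ne0$, a constant automorphism of $E_0$ conjugates $a+e_\alpha$ to $a$, and takes these two subalgebras to the two which contain $\tT$. The modified Higgs bundle is then induced by a $T$-bundle with Higgs field $a$. Its degree has increased by $\omega$ on one branch and by $\omega-\alpha^\vee$ on the other. Replacing $z$ by $\alpha-z$ if necessary, we may suppose that the first branch is $z=0$.

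Now choose integers $m',m''\ge0$ with $m+m'-m''=\alpha(\lambda)$, and set
\[
\lambda_0=\lambda-(m+m')\omega-m''(\omega-\alpha^\vee).
\]
Then $\alpha(\lambda_0)=0$. Modify $(E_0,a+e_\alpha)$ at $m+m'+m''$ distinct points of $X$. Use the first branch at $m'$ of them, the second branch at $m''$ of them, and both branches at the other $m$. Extending the structure group, we obtain a family of $G$-Higgs bundles of degree $d$ parametrized by the spectrum of
\[
R_m=\CC[\tT][z_1,\dots,z_m]\big/\big(z_j(z_j-\alpha):1\le j\le m\big).
\]

This ring is free over $\CC[\tT]$, with basis the monomials $z^S=\prod_{j\in S}z_j$ for $S\subset\{1,\dots,m\}$. It is generically \'etale over $\CC[\tT]$, hence reduced. So $f$ pulls back to an element $\sum_Sg_Sz^S$ with $g_S\in\CC[\tT]$. Restrict it to the component where $z_j=\alpha$ for $j\in S$ and $z_j=0$ otherwise. Comparing values where $\alpha\ne0$, we find
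\[
f_{\lambda-|S|\alpha^\vee}=\sum_{S'\subset S}g_{S'}\alpha^{|S'|}.
\]
By inclusion and exclusion, (\ref{eq difference}) equals $g_{\{1,\dots,m\}}\alpha^m$.
\end{proof}

\subsection{The ring of polynomial functions}

\begin{theorem}\label{tm functions}
Let $G$ be semisimple of rank $r$ and let $d\in\pi_1(G)$. The functions $h_1,\dots,h_r,c_1,\dots,c_r$ are algebraically independent on $\Hh(G)_d$, and
\[
A(G)_d=\CC[h_1,\dots,h_r,c_1,\dots,c_r].
\]
\end{theorem}

\begin{proof}
The coset $d$ is Zariski dense in $\tT$, and the map
\[
\tT\times\tT\lra\CC^{2r},\qquad(a,\lambda)\longmapsto\big(P_1(a),\dots,P_r(a),J(a)\lambda\big)
\]
is dominant. So algebraic independence follows from (\ref{eq values}).

Let $f\in A(G)_d$ be homogeneous of degree $p$. Every $f_\lambda$ is then homogeneous of degree $p$, so by Lemma \ref{lm congruences} the expression (\ref{eq difference}) vanishes for $m>p$. The simple coroots form a basis of $\Lambda_G$. Hence $\lambda\mapsto f_\lambda$ is a polynomial map on the coset $d$, of degree at most $p$ in each coordinate. Thus there is a unique $F\in\CC[\tT\times\tT]$ with
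\[
f_\lambda(a)=F(a,\lambda)\qquad\text{for all }a\in\tT,\ \lambda\in d.
\]
By (\ref{eq W}), $F$ is invariant under the diagonal action of $W$.

Off the root hyperplanes $J(a)$ is invertible. So we can write, uniquely and as a finite sum over multi-indices $I$,
\begin{equation}\label{eq expansion}
F(a,\lambda)=\sum_Iu_I(a)\,(J(a)\lambda)^I,
\end{equation}
where the $u_I$ are rational functions on $\tT$, regular off the root hyperplanes. Since $J(wa)w\lambda=J(a)\lambda$, uniqueness shows that they are $W$-invariant.

We claim that the $u_I$ have no poles. Fix a root $\alpha$ and write
\[
\lambda=\lambda'+s\alpha^\vee,\qquad\lambda'\in\ker\alpha,\quad s\in\CC.
\]
Let $\Delta$ be the operator $(\Delta F)(a,\lambda)=F(a,\lambda-\alpha^\vee)-F(a,\lambda)$. By Lemma \ref{lm congruences} and the density of $d$, the polynomial $\Delta^mF$ is divisible by $\alpha(a)^m$ for every $m$. On polynomials we have $\partial_s=-\log(1+\Delta)$. So $\partial_s^mF$ is a finite linear combination of the $\Delta^{j}F$ with $j\ge m$, and it too is divisible by $\alpha(a)^m$. Taylor's formula in $s$ now shows that
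\begin{equation}\label{eq local form}
F\text{ is a polynomial in }a,\ \lambda'\text{ and }\alpha(a)s.
\end{equation}

The vector $J(a)\alpha^\vee$ vanishes when $\alpha(a)=0$, so its entries are divisible by $\alpha(a)$. Therefore
\[
J(a)\lambda=J'(a)\big(\lambda',\alpha(a)s\big),
\]
where $J'(a):\ker\alpha\oplus\CC\to\CC^r$ is a linear map depending polynomially on $a$. Its determinant is a non-zero constant times $\det J(a)/\alpha(a)$, which does not vanish at the generic point of $\ker\alpha$. Thus $\lambda'$ and $\alpha(a)s$ are linear in $J(a)\lambda$, with coefficients that are regular at that generic point. By (\ref{eq local form}) and the uniqueness of (\ref{eq expansion}), the $u_I$ are regular there too. This proves the claim.

So $u_I\in\CC[\tT]^W=\CC[P_1,\dots,P_r]$. Replacing each $P_i$ by $h_i$, we obtain a function $\sum_Iu_Ic^I\in\CC[h_1,\dots,h_r,c_1,\dots,c_r]$. By (\ref{eq values}) and (\ref{eq expansion}), it has the same restrictions $f_\lambda$ as $f$. By Lemma \ref{lm restriction} it is equal to $f$.
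\end{proof}

\begin{remark}
If the simple factors of $G$ have rank one, Theorem \ref{tm reduced} shows that there is no need to pass to the reduced stack. For $\PGL(2,\CC)$, with a suitable normalization, the unstable component indexed by $\ell$ maps onto the parabola $c_1^2=\ell^2h_1$. Any finite set of components satisfies a polynomial relation between $h_1$ and $c_1$, but the whole stack satisfies none.
\end{remark}

\subsection{The Hitchin fibres}

\begin{corollary}\label{co fibres}
Let $a\in\tT$ and $L=Z_G(a)$. The connected components of the fibre of $h:\Hh(G)_d\to\tT/W$ over the class of $a$ are indexed by the elements $e\in\pi_1(L)$ which map to $d$. They are exactly the non-empty level sets of $c$ on this fibre. Consequently, all non-empty fibres of
\[
(h,c):\Hh(G)_d\lra\CC^{2r}
\]
are connected.
\end{corollary}

\begin{proof}
By Lemma \ref{lm jordan}, the points of the fibre correspond to the nilpotent $L$-Higgs bundles $(E_L,\psi)$ whose degree $e$ maps to $d$. For a fixed $e$ they form a non-empty connected set, since we can scale $\psi$ to zero and $\Bun(L)_e$ is connected.

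By Lemma \ref{lm restriction} and (\ref{eq values}), the value of $c$ at such a point is $J(a)\lambda$ for some $\lambda\in e$. For $\lambda_1,\lambda_2\in d$, we have $J(a)\lambda_1=J(a)\lambda_2$ if and only if
\[
\lambda_1-\lambda_2\in\Lambda_G\cap\ker J(a)=\Lambda_L.
\]
So $c$ is constant on each of these connected sets and takes different values on different ones. It takes only countably many values on the fibre, so it is constant on each connected component. The result follows.
\end{proof}

For regular $a$ we have $L=T$, and the fibre is the disjoint union of the stacks $\Bun(T)_\lambda$ for $\lambda\in d$, each a gerbe over a copy of the abelian variety $X\otimes_\ZZ\Lambda$. For arbitrary $a$, a reduction of a semistable bundle to $L$ has slope zero, so that $\lambda\in\ker J(a)$ and $c=0$. The Hitchin fibres described in \cite{fgn1,fgn2} therefore come from the single level $c=0$.

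\appendix

\section{Some results on alternating matrices}

We recall that an ideal $I$ of a Noetherian ring $R$ is \emph{perfect} if the projective dimension of $R/I$ equals the grade of $I$.

\begin{theorem}[\cite{huneke-ulrich,kustin1,kustin2}]\label{tm generic}
Let $n\ge3$, let $M=(m_{ij})$ be a generic alternating $n\times n$ matrix, and let $y$ be a generic column vector. Let $I\subset\ZZ[m_{ij},y_i]$ be the ideal generated by the entries of $My$.
\begin{enumerate}[(i)]
\item If $n$ is odd, then $I$ is perfect of grade $n-1$.
\item If $n$ is even, then $I+(\Pf M)$ is a perfect Gorenstein ideal of grade $n-1$.
\end{enumerate}
\end{theorem}

By the theory of generically perfect ideals \cite[Chapter 3]{bruns-vetter}, these statements remain true when $M$ and $y$ are specialized to a Noetherian $\CC$-algebra, provided that the specialized ideal is proper and has grade at least $n-1$.

\begin{proposition}\label{pr appendix}
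Let $U$ be a smooth connected affine variety and $M$ an alternating $n\times n$ matrix over $\Oo(U)$, with $n\ge3$. Put $R=\Oo(U)[y_1,\dots,y_n]$, and let $I\subset R$ be generated by the entries of $My$. Suppose that $R/I$ is generically reduced, of dimension at most $\dim U+1$. Then $R/I$ is reduced. Moreover:
\begin{enumerate}[(i)]
\item if $n$ is odd, $R/I$ is Cohen--Macaulay;
\item if $n$ is even, $R/(I+(\Pf M))$ is either zero, or reduced and Gorenstein of pure dimension $\dim U+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
The ring $R$ is regular of dimension $\dim U+n$, so $I$ has grade at least $n-1$. If $n$ is odd, $I$ is perfect by Theorem \ref{tm generic}. Then $R/I$ is Cohen--Macaulay and generically reduced, hence reduced.

Let $n$ be even, and put $I'=I+(\Pf M)$. If $I'\ne R$, then Theorem \ref{tm generic} shows that $R/I'$ is Gorenstein of pure dimension $\dim U+1$. By the bound on the dimension, its minimal primes are minimal primes of $R/I$. So $R/I'$ is generically reduced, and hence reduced. This proves (ii).

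In either case, a nilpotent element $f$ of $R/I$ lies in $I'/I$. There is a matrix $M'$, formed from the submaximal Pfaffians of $M$, such that $M'M$ is $\Pf M$ times the identity. Hence $y_i\Pf M\in I$ for all $i$, and $f$ is the class of $g\Pf M$ for some $g\in\Oo(U)$.

Setting $y=0$ defines a homomorphism $R/I\to\Oo(U)$, which sends $f$ to $g\Pf M$. Since $\Oo(U)$ is reduced, $g\Pf M=0$. Therefore $f=0$.
\end{proof}

\end{document}
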